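\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ques}[defn]{Question}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title{Finiteness of mapping class groups and cores of Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A core of a strongly irreducible Heegaard splitting is a minimal subsurface which compresses to both sides. We prove that the stabilizer of a core in the mapping class group of the splitting acts on the core through a finite group, and we determine when this stabilizer is infinite. For distance at least 3 this is Zou's finiteness theorem. For distance 2 it decides finiteness whenever only finitely many curves miss a disk on each side. The same argument shows that a bridge decomposition of distance at least 3 has a finite Goeritz group, and this bound is sharp. Finally, we construct distance 2 splittings which have a pseudo-Anosov automorphism, although they admit no twist along a torus and are not induced by an open book.
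\end{abstract}
\maketitle

\vspace*{0.5cm} {\bf Keywords}: Heegaard distance, mapping class group, bridge decomposition.\vspace*{0.5cm}

\section{Introduction}
\label{sec1}
Let $M=H_1\cup_S H_2$ be a Heegaard splitting of genus at least 2 of a closed orientable 3-manifold. The elements of $Mod(S)$ which extend over both handlebodies form its mapping class group, or Goeritz group, $G=Mod(S:H_1,H_2)$. We study the first part of a question of Minsky \cite{Gor}.

\begin{ques}
When is $G$ finite? When is it finitely generated, or finitely presented?
\end{ques}

A \emph{meridian} of $H_i$ is an essential simple closed curve bounding a disk in $H_i$. Hempel's distance $d(H_1,H_2)$ is the distance between the two sets of meridians in the curve complex \cite{Hem}. The splitting is strongly irreducible \cite{CG} if $d(H_1,H_2)\geq 2$. We call an essential curve a \emph{middle curve} if it is disjoint from a meridian of $H_1$ and from a meridian of $H_2$. So $d(H_1,H_2)\geq 3$ means that there is no middle curve.

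Namazi \cite{Nam} showed that $G$ is infinite when the distance is at most 1 and finite when it is large. Johnson \cite{Joh} proved finiteness for distance at least 4, and Zou \cite{Zou} lowered the bound to 3. At distance 2 both behaviors occur. Sufficient conditions for finiteness were given by Zou and Qiu \cite{ZQ} for locally large splittings, by Iguchi and Koda \cite{IK1} for strongly keen splittings, and by Koda and Takao \cite{KT} in terms of diagrams. Infinite groups arise from open books and from twists along tori \cite{JR,IK1,Zou}. Johnson and Rubinstein \cite{JR} analyzed the reducible elements of $G$ when $M$ is hyperbolic. We prove a finiteness theorem which applies to every strongly irreducible splitting.

\begin{defn}
A \emph{core} of a strongly irreducible splitting is a compact connected $\pi_1$-injective subsurface $X\subset S$ which contains a meridian of each handlebody and is minimal, up to isotopy, with this property.

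A \emph{twisting surface} is an embedded torus or Klein bottle in $M$ which $S$ cuts into annuli, along curves which are essential and pairwise non-isotopic in $S$.
\end{defn}

Cores always exist, and $S$ is a core if and only if $d(H_1,H_2)\geq 3$. If $c_1,\dots,c_{2k}$ are the curves of a twisting surface in cyclic order, then $T_{c_1}T_{c_2}^{-1}\cdots T_{c_{2k-1}}T_{c_{2k}}^{-1}$ extends over each $H_i$ as a product of twists along annuli. So it is an element of infinite order in $G$. Mapping classes of a surface with boundary are not required to fix the boundary.

\begin{thm}
\label{main}
Let $X$ be a core of a strongly irreducible Heegaard splitting, and let $G_X<G$ be the stabilizer of its isotopy class.
\begin{enumerate}
\item The image of $G_X$ in $Mod(X)$ is finite.
\item $G_X$ is infinite if and only if there is a twisting surface disjoint from $X$.
\end{enumerate}
Consequently, the mapping class group of a Heegaard splitting is finite if and only if the splitting is strongly irreducible, has no twisting surface, and has a core with a finite orbit.
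\end{thm}

The case $X=S$ is Zou's theorem. In the following two situations the condition on the orbit can be dropped.

\begin{cor}
\label{cor1}
Suppose that one of the following holds.
\begin{enumerate}
\item There are only finitely many middle curves.
\item The splitting is strongly irreducible and has a core $X$ such that, for all geodesic meridians $D$ of $H_1$ and $E$ of $H_2$, each component of $D\cap X$ meets each component of $E\cap X$.
\end{enumerate}
Then $G$ is finite if and only if there is no twisting surface. In case (1), $G$ has a free abelian subgroup of finite index consisting of multitwists.
\end{cor}

Part (1) of Theorem \ref{main} comes from a statement about two handlebodies which share only a part of their boundaries. A \emph{curve} in a compact surface $X$ is a simple closed curve which is neither null-homotopic nor peripheral.

\begin{thm}
\label{rel}
Let $X$ be a compact connected orientable surface with $\chi(X)<0$, embedded $\pi_1$-injectively in the boundaries of two handlebodies $H_1$ and $H_2$. Assume that $X$ contains a meridian of each, and that no component of $\partial X$ is a meridian of either. If infinitely many elements of $Mod(X)$ extend over both handlebodies, then some curve in $X$ is disjoint from a meridian $D\subset X$ of $H_1$ and from a meridian $E\subset X$ of $H_2$.
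\end{thm}

Consider a $(g,n)$-bridge decomposition of a link, with $(g,n)\neq(0,1),(0,2)$. Its Goeritz group \cite{HIKK} consists of the mapping classes of the punctured bridge surface which extend over both tangles. Its distance is measured between the curves bounding disks in the two tangle exteriors. These exteriors are handlebodies, so Theorem \ref{rel} gives the following.

\begin{cor}
\label{bridge}
A bridge decomposition of distance at least 3 has a finite Goeritz group.
\end{cor}

Iguchi and Koda \cite{IK2} proved this for distance at least 6, and for distance at least 5 in the case of bridge spheres. The bound 3 is sharp, see Remark \ref{sharp}.

One would like to replace the condition on the orbit in Theorem \ref{main} by a list of constructions. The natural guess is that $G$ is infinite only if the splitting is weakly reducible, has a twisting surface, or is induced by an open book. This is false.

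\begin{thm}
\label{example}
For all but finitely many triples of odd integers $p,q,r\geq 5$, the double branched cover of the pretzel knot $P(p,q,r,-1,-1)$ has a genus 2 Heegaard splitting of distance 2 which has no twisting surface, is not induced by an open book, and whose mapping class group contains a pseudo-Anosov element.
\end{thm}

Long \cite{Lon} found an irreducible splitting with a pseudo-Anosov automorphism. We know of no earlier strongly irreducible example. We do not have a topological description of all distance 2 splittings whose cores have infinite orbits, so that part of the finiteness question remains open.

\begin{rmk}
The idea of using meridians made of a stable and an unstable arc goes back to Casson and Long \cite{CL} and Ackermann \cite{Ack}, and Zou applied it to this problem. Our proof is independent of \cite{Zou}. In particular we do not use the one-point estimate \cite[Lemma 2.2]{Zou}, which we could not verify. Instead we combine disk surgery, as in \cite{MM}, with a bicorn argument modeled on that of Przytycki and Sisto \cite{PS}. When the required meridians do not exist, we use a version of Haken's normal surface theory. Schleimer \cite{Sch} also obtained middle curves from normal surfaces.
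\end{rmk}

Section \ref{sec2} contains the lemmas. Theorem \ref{rel} is proved in Section \ref{sec3}, Theorem \ref{main} and Corollary \ref{cor1} in Section \ref{sec4}, and Theorem \ref{example} in Section \ref{sec5}.

\section{Some Lemmas}
\label{sec2}
In this section and the next, $X$, $H_1$ and $H_2$ are as in Theorem \ref{rel}, and $X$ has a hyperbolic metric with geodesic boundary. An \emph{$i$-meridian} is a meridian of $H_i$ lying in $X$. By Dehn's lemma, a simple closed curve which is nontrivial in $\pi_1(X)$ and trivial in $\pi_1(H_i)$ is an $i$-meridian. A curve in $X$ is \emph{$i$-free} if it is disjoint from some $i$-meridian, up to isotopy. Here a middle curve means a curve in $X$ which is both 1-free and 2-free.

A \emph{wave} for an $i$-meridian $D$ is an arc in $X$ which meets $D$ exactly in its endpoints and is homotopic, fixing its endpoints, into $D$ in $H_i$ but not in $X$. Surgery of $D$ along a wave gives two $i$-meridians.

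The lifts of a disk bounded by $D$ are disjoint and separate the universal cover $\widetilde H_i$, so they are dual to a tree. Hence a path in $\partial\widetilde H_i$ which meets some lift of $D$ twice contains a subpath which has both ends on one lift and whose interior misses all lifts. We call such a subpath a \emph{backtrack}.

\subsection{Disk surgery}
Let $K_i$ be the kernel of $\pi_1(X)\to\pi_1(H_i)$. For an arc $\gamma$ joining distinct components $p,p'$ of $\partial X$, let $c_\gamma$ be the frontier of a regular neighborhood of $p\cup\gamma\cup p'$. It is a curve, since $X$ is not a pair of pants.

\begin{lem}
\label{once}
Let $D$ be an $i$-meridian.
\begin{enumerate}
\item A curve which crosses $D$ at most once is $i$-free.
\item If $\gamma$ crosses $D$ at most once and $K_i$ is not the normal closure of $D$, then $c_\gamma$ is $i$-free.
\end{enumerate}
\end{lem}
\begin{proof}
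We may assume that there is exactly one crossing. In (1), the boundary of a neighborhood of the union of the two curves is an $i$-meridian. In (2), we have $\pi_1(X)=\pi_1(X-\gamma)*\langle D\rangle$. So $\pi_1(X-\gamma)\to\pi_1(H_i)$ is not injective, and the loop theorem gives an $i$-meridian in $X-\gamma$.
\end{proof}

We say that two transverse arcs or curves \emph{form no bigon} if no simple closed curve made of one subarc of each is null-homotopic in $X$. This holds for geodesics.

\begin{lem}
\label{surgery}
Let $D^-$ and $D^+$ be transverse $i$-meridians. Let $a\subset D^+$ be an arc which contains $D^+\cap D^-$ in its interior and forms no bigon with $D^-$. Then there are $i$-meridians $D_0=D^-,D_1,\dots,D_m$ with $D_m\cap D^+=\emptyset$ such that for $k\geq 1$:
\begin{itemize}
\item $D_k=a_k\cup I_k$, where $D^-=I_0\supset I_1\supset\dots\supset I_m$;
\item $a_k$ is a nearby parallel copy of a subarc of $a$, and its interior misses $D_{k-1}$.
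\end{itemize}
\end{lem}
\begin{proof}
Suppose that $D_k$ has been constructed and meets $D^+$. A lift of $D^+$ is a closed curve. It gives a nonconstant closed path in the tree dual to $D_k$, so it has at least two backtracks. One of them projects to a subarc $a_{k+1}$ of $a$. Its ends lie in $I_k$ and bound a subarc $I_{k+1}$. The simple closed curve $a_{k+1}\cup I_{k+1}$ is trivial in $H_i$ but not in $X$, so it is an $i$-meridian. Both ends of $a_{k+1}$ lie on the same side of $I_k$. Thus we can push $a_{k+1}$ off $a$ so as to shorten $I_{k+1}$ at both ends. The result meets $D^+$ in fewer points than $D_k$ does.
\end{proof}

The next lemma is our first source of middle curves. When $X$ is closed there are no peripheral returns, and its proof ends with the first two sentences of Case 1.

\begin{lem}
\label{bicorn}
Assume that neither $K_i$ is the normal closure of a meridian. Let $D^-$, $D^+$ and $a$ be as in Lemma \ref{surgery}, with $i=1$. Let $E=b\cup J$ be a 2-meridian divided into two arcs. Suppose that
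\begin{itemize}
\item $a\cap b=\emptyset$ and $D^-\cap J=\emptyset$;
\item $D^+\cap J$ consists of at least three transverse points, all interior to $a$;
\item $a$ forms no bigon with $J$.
\end{itemize}
Then there is a middle curve.
\end{lem}
\begin{proof}
Take the sequence of Lemma \ref{surgery}, and put $a_0=\emptyset$, $a_{m+1}=a$ and $D_{m+1}=D^+$. Then $D_k\cap J=a_k\cap J$ for all $k$. Call a curve, or an arc joining distinct components of $\partial X$, \emph{good} if it crosses $E$ at most once and crosses some $D_k$ at most once. By Lemma \ref{once}, it suffices to find a good curve or arc.

A \emph{return} of $a_k$ is a subarc $r$ meeting $J$ exactly in its endpoints. Let $J_r\subset J$ be the arc between them, and let $c(r)=r\cup J_r$. This simple closed curve is not null-homotopic. After a small isotopy it misses $E$ if both ends of $r$ are on the same side of $J$, and it crosses $E$ once otherwise. Call $r$ \emph{peripheral} if $c(r)$ is peripheral. In that case both ends of $r$ are on the same side, and $c(r)$ cuts off an annulus $P_r$ containing a component of $\partial X$. The interior of $P_r$ misses $E$, because $E$ is not peripheral.

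Call $k$ \emph{early} if $a_k$ has no return, or has just one return and this return is peripheral. Then $0$ is early and $m+1$ is not. Fix $k$ such that $k$ is early and $k+1$ is not. The returns of $a_{k+1}$ miss $D_k$.

\medskip
\emph{Case 1: $a_k$ meets $J$ at most once.} Let $r$ be a return of $a_{k+1}$. If $r$ is not peripheral, then $c(r)$ is good. So suppose that all returns of $a_{k+1}$ are peripheral. There are at least two of them. Two consecutive ones $r,r'$ lie on opposite sides of $J$, so $P_r$ and $P_{r'}$ have disjoint interiors. The curve $D_k$ enters neither annulus, since it crosses $J$ at most once. An arc running from $\partial X$ through $P_r$, along $J$, and through $P_{r'}$ to $\partial X$ is good.

\medskip
\emph{Case 2: $a_k\cap J=\{u,v\}$, the ends of a peripheral return $r_0$.} Call the side of $J$ on which $r_0$ lies the left side. Let $p$ be the component of $\partial X$ in $P_{r_0}$. Suppose that another component of $\partial X$ is joined to $J$ by an arc whose interior misses $D_k\cup E$. Continuing this arc along $J$ and through $P_{r_0}$ to $p$ gives a good arc. So we may assume:
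\begin{equation}
\text{no component of $\partial X$ other than $p$ is joined to $J$ in this way.}\tag{$*$}
\end{equation}

If $r$ is a peripheral return of $a_{k+1}$, then $D_k\cap P_r$ is empty or is a single arc with ends on $J$. By $(*)$ we get $p\subset P_r$. Thus $P_r$ and $P_{r_0}$ are nested, and $r$ lies on the left.

Now let $r$ be a nonperipheral return of $a_{k+1}$. If $J_r$ does not contain $[u,v]$, then $c(r)$ is good. Suppose that $J_r\supset[u,v]$ and that $r$ has an end on the left. Close up $r$ by a path which follows the left side of $J$ and passes just outside $r_0$. The resulting simple closed curve $c'$ misses $D_k$ and crosses $E$ at most once. It is not null-homotopic, for otherwise $c(r)$ would be homotopic to $p$. If $c'$ were peripheral, it would miss $E$ and cut off an annulus disjoint from $D_k\cup E$, contrary to $(*)$. Hence $c'$ is good.

We may therefore assume that the returns of $a_{k+1}$ alternate between peripheral returns on the left and nonperipheral returns which have both ends on the right and satisfy $J_r\supset[u,v]$. There is a right return, since $k+1$ is not early. Each left return shares an end with a right return and is nested with $r_0$. So every return has one end in each component of $J-[u,v]$. The intervals of the left returns are pairwise nested.

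Suppose that the intervals of two right returns $r,r'$ are not nested. Join the ends of $r$ to those of $r'$ by two arcs in $J-[u,v]$, and push the resulting closed curve to the right. It misses $D_k\cup E$. It is nonseparating in the one-holed torus which is a neighborhood of $J\cup r\cup r'$. So it is good.

Finally, suppose that the intervals of the right returns are also pairwise nested. Let $z_1,z_2,\dots$ be the points of $a_{k+1}\cap J$ in their order along $a_{k+1}$. The returns $z_jz_{j+1}$ and $z_{j+2}z_{j+3}$ lie on the same side. Hence $z_{j+2}$ is farther from $[u,v]$ than $z_j$ if and only if $z_{j+3}$ is farther than $z_{j+1}$. After reversing the order if necessary, the points move away from $[u,v]$ in both components of $J-[u,v]$. For the first right return $r$, the interior of $J_r$ then contains no $z_j$ except possibly $z_1$. So $c(r)$ can be pushed off $E$ and off $r$ so that it crosses $D_{k+1}$ at most once. It is good.
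\end{proof}

\subsection{Meridians without short waves}
We refer to \cite{PH} for train tracks. A thin neighborhood of a geodesic lamination in the interior of $X$ is a neighborhood $N(\tau)$ of a train track $\tau$, foliated by short ties. Its complementary regions have negative index. Consequently every simple closed curve carried by $\tau$ is essential and nonperipheral, and an annulus between two carried curves lies in $N(\tau)$. A \emph{rational cone} is the nonnegative span of finitely many rational vectors. The next lemma is our second source of middle curves.

\begin{lem}
\label{normal}
Let $D_n$ be distinct geodesic $i$-meridians converging in the Hausdorff topology to a lamination $L$. Suppose that there is $\epsilon>0$ such that no $D_n$ has a wave shorter than $\epsilon$. Let $N(\tau)$ be a sufficiently thin neighborhood of $L$. Then there is a rational cone $P$ of measures on $\tau$, containing infinitely many of the $D_n$, such that each multicurve in $P$ is disjoint from an $i$-meridian.
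\end{lem}
\begin{proof}
Extend the metric over $\partial H_i$. Choose disjoint disks with geodesic boundaries whose union $\mathcal D$ cuts $H_i$ into balls, and such that one of them, $\Delta$, has its boundary in $X$. No component of $\partial\mathcal D$ is a leaf of $L$. Indeed, otherwise $D_n$ would wind many times around that component, whose lifts are closed, and a short transversal to it would contain a backtrack for $D_n$.

So we may assume that the ties are shorter than $\epsilon$, that $\partial\mathcal D\cap N(\tau)$ is a finite union of ties, and that carried curves form no bigon with $\partial\mathcal D$. For large $n$ the curve $D_n$ lies in $N(\tau)$, transverse to the ties. A backtrack in a tie would be a short wave. Therefore
\begin{equation}
\text{a lift of a tie meets each lift of $D_n$ at most once.}\tag{$**$}
\end{equation}

Choose a disk $\Delta_n$ bounded by $D_n$ which meets $\mathcal D$ only in arcs. We call these arcs \emph{chords}. They cut $\Delta_n$ into disks, which we call \emph{polygons}. Each polygon lies in a ball and so lifts to $\widetilde H_i$. By $(**)$, each chord joins two different ties, and the boundary of a polygon crosses each tie of the cut-open track at most once. So there are only finitely many types of polygons, up to isotopy preserving the ties. Pass to a subsequence in which all $\Delta_n$ contain the same set of types. Fix disjoint representatives of these types, taken from one $\Delta_n$.

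Let $x$ assign a nonnegative integer to each type, and take that many parallel copies of its representative. Impose the following linear equations: for each pair of ties on a disk of $\mathcal D$, the numbers of chords joining them on the two sides of the disk agree. A system of disjoint chords, none joining a tie to itself, is determined by these numbers. So the polygons glue up to a properly embedded surface $F(x)\subset H_i$. It has no closed component, and its boundary is carried by $\tau$. The weights of $\partial F(x)$ are linear in $x$. So is $\chi(F(x))$, which is the number of polygons minus the number of chords. Let $P$ be the image, under the boundary map, of the cone of nonnegative real solutions with $\chi\geq 0$. It is a rational cone containing the $D_n$.

A multicurve in $P$ has a multiple $\gamma=\partial F$, where $F=F(x)$, $\chi(F)\geq 0$, and all entries of $x$ are even. Then $F$ is orientable. If $F$ has a disk component, its boundary is an $i$-meridian and we are done. Otherwise every component is an annulus. If $F\cap\Delta=\emptyset$, we take $\partial\Delta$.

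In the remaining case, an outermost chord of $F\cap\Delta$ cuts off a half-disk from $\Delta$, meeting $\partial\Delta$ in an arc $\delta$. The chord joins different ties, so $\delta\not\subset N(\tau)$. Let $A$ be the annulus containing the chord. Boundary compressing $A$ along the half-disk produces a disk whose boundary $m\subset X$ can be pushed off $\gamma$. If the chord is inessential in $A$, then $m$ is the union of $\delta$ and an arc of $\gamma$. It is nontrivial because there are no bigons. If the chord is essential, then $m$ is the band sum along $\delta$ of the two components of $\partial A$. It is trivial only if these cobound an annulus in $X$ containing $\delta$, which would force $\delta\subset N(\tau)$. So $m$ is an $i$-meridian.
\end{proof}

\subsection{Dynamics of $Mod(X)$}
Let $f\in Mod(X)$ have infinite order and extend over both handlebodies. After passing to a power, $f$ is pure \cite{Iva}: it fixes each curve of its canonical reduction system $\sigma$, and on each piece of $X-\sigma$ it is the identity or pseudo-Anosov. We allow $\sigma=\emptyset$. Images of curves under $f$ are always realized as geodesics.

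Let $Y$ be a pseudo-Anosov piece, with dilatation $\mu$, attracting lamination $\lambda^+$ and repelling lamination $\lambda^-$. A curve \emph{cuts} $Y$ if it cannot be isotoped off $Y$. We use the following standard facts, see \cite{Iva,PH}.

\begin{fact}
\label{dyn}
Let $c$ be a curve cutting $Y$, and let $L^\pm$ be a Hausdorff limit of a subsequence of $f^{\pm n}(c)$, $n\to\infty$.
\begin{enumerate}
\item $L^\pm\supset\lambda^\pm$. In the interior of $Y$, the measures $\mu^{-n}f^{\pm n}(c)$ converge to a positive multiple of the measure on $\lambda^\pm$.
\item If $c\subset Y$, then every leaf of $L^\pm$ has $\lambda^\pm$ in its closure. Hence $L^+$ and $L^-$ are transverse, and there is $R$ such that every leaf segment of $L^+$ of length $R$ crosses every leaf segment of $L^-$ of length $R$.
\end{enumerate}
\end{fact}

\begin{lem}
\label{short}
Let $D$ be an $i$-meridian. Suppose that either
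\begin{enumerate}
\item every $i$-meridian meets $\sigma$, and $D$ minimizes the intersection number with $\sigma$; or
\item $D$ is a curve in $Y$, and no leaf segment of $\lambda^+$ is a wave for $D$.
\end{enumerate}
Then the lengths of the waves for the curves $f^{-n}(D)$, $n\geq 0$, have a positive lower bound.
\end{lem}
\begin{proof}
Each hypothesis passes to $f^{-n}(D)$. A very short wave crosses a long thin strip between two strands of the curve, and it remains a wave when we slide it along the strip.

In case (1), let $\sigma'$ be a parallel copy of $\sigma$ at a small constant distance. The curves $f^{-n}(D)$ meet $\sigma'$ minimally, at angles bounded below. So a very short wave can be slid off $\sigma'$. Surgery along it divides the intersection points with $\sigma'$ between two $i$-meridians. Each of these meets $\sigma'$, so each contradicts minimality.

In case (2), suppose that there are waves with lengths tending to zero. By Fact \ref{dyn}(2), along a subsequence the strips cross $\lambda^+$ within a bounded distance of the waves and at angles bounded below. So a wave slides onto a leaf segment of $\lambda^+$, a contradiction.
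\end{proof}

For $i\in\{1,2\}$ and a sign $s$, consider two properties of the piece $Y$.
\begin{itemize}
\item[$N_i^s$:] There is a rational cone of measures on a train track in $Y$ which contains $\lambda^s$, such that all components of all multicurves in it are $i$-free.
\item[$W_i^s$:] Some curve in $Y$ is an $i$-meridian, and every such curve has a wave which is a leaf segment of $\lambda^s$.
\end{itemize}

\begin{lem}
\label{dichotomy}
For each $i$ and $s$, either $N_i^{-s}$ or $W_i^{s}$ holds.
\end{lem}
\begin{proof}
By symmetry let $s=+$, and suppose that $W_i^+$ fails. If some $i$-meridian does not cut $Y$, then all curves in $Y$ are $i$-free and $N_i^-$ holds. So assume that all $i$-meridians cut $Y$. If none lies in $Y$, then all of them meet $\sigma$. Otherwise one of them lies in $Y$ and has no wave in $\lambda^+$. In both cases Lemma \ref{short} applies to some $D$ cutting $Y$. Lemma \ref{normal} then gives $\tau$ and $P$ for a subsequence of $f^{-n}(D)$.

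Let $\tau_0\subset Y$ be the subtrack of $\tau$ which fully carries $\lambda^-$. Let $\pi$ be the linear map recording the weights on $\tau_0$ and the weights on the other branches incident to $\tau_0$. By Fact \ref{dyn}(1), $\mu^{-n}\pi(f^{-n}(D))$ converges to a positive multiple of $(\lambda^-,0)$. The cone $\pi(P)$ is rational, hence closed. So the rational cone $\{w\mid (w,0)\in\pi(P)\}$ contains $\lambda^-$. Up to a multiple, each multicurve in this cone is a union of components of a multicurve in $P$.
\end{proof}

\begin{lem}
\label{arcs}
Let $D$ be an $i$-meridian which is a curve in $Y$. There are Hausdorff limits $L^\pm$ of subsequences of $f^{\pm n}(D)$ and an $i$-meridian $b\cup J$, where $b$ and $J$ are leaf segments of $L^+$ and $L^-$ respectively. If all $i$-meridians cut $Y$, we can arrange in addition that
\begin{enumerate}
\item $b\subset\lambda^+$, if $W_i^+$ holds;
\item $J\subset\lambda^-$, if $W_i^-$ holds;
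\item $b\subset\lambda^+$ and $J\subset\lambda^-$, if both hold.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a subsequence along which $D^\pm=f^{\pm n}(D)$ converge to $L^\pm$. For large $n$, any two subarcs of $D^+$ and $D^-$ of length $R+1$ cross. Apply Lemma \ref{surgery}. The arc $I_m$ misses $D^+$, so there is a first $k\geq1$ for which $I_k$ has length at most $R+2$. The interior of $a_k$ misses $I_{k-1}$, so $a_k$ also has length at most $R+2$. Along a further subsequence these arcs converge to leaf segments $b\subset L^+$ and $J\subset L^-$. The two laminations are transverse and have no closed leaves. Hence $b\cup J$ is a simple closed curve, isotopic to the approximating meridians.

Suppose that $W_i^+$ holds. Then the geodesic isotopic to $b\cup J$ has a wave in $\lambda^+$. So a leaf $\ell$ in the universal cover of $X$ crosses two lifts of this geodesic which have the same image in $\partial\widetilde H_i$. Nearby leaves do the same, so we may assume that $\ell$ contains no lift of $b$. Then $\ell$ crosses the two corresponding lifts of $b\cup J$, and it does so within lifts of $J$. A backtrack of its image in $\partial\widetilde H_i$ projects to a segment $b'\subset\lambda^+$ which, together with a subarc $J'\subset J$, forms an $i$-meridian. This proves (1), and (2) is symmetric. Since $J'\subset J$, applying (2) and then (1) proves (3).
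\end{proof}

\section{Proof of Theorem \ref{rel}}
\label{sec3}
Since $Mod(X)$ is virtually torsion-free, there is a pure element $f$ of infinite order which extends over both handlebodies. We look for a middle curve, according to whether or not $f$ has a pseudo-Anosov piece.

\subsection{} Suppose that it has none. Then $f=\prod T_{c_j}^{n_j}$, where the $c_j$ are the components of $\sigma\neq\emptyset$ and all $n_j\neq0$. We show that each $c_j$ is $i$-free for $i=1,2$.

This is clear if some $i$-meridian misses $\sigma$. Otherwise choose $D$ as in Lemma \ref{short}(1), and apply Lemma \ref{normal} to a subsequence of $f^{-n}(D)$. The cone $P$ is closed, so it contains
\[\lim_{n\to\infty}\tfrac1n f^{-n}(D)=\sum_j |n_j|\,|D\cap c_j|\,c_j.\]
Thus the $c_j$ which meet $D$ are $i$-free. The others are $i$-free because they miss $D$.

\subsection{} Suppose that $f$ has a pseudo-Anosov piece $Y$.

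Assume first that $N_1^s$ and $N_2^s$ hold for some sign $s$. Changes of train track coordinates are piecewise integral linear \cite{PH}. So the intersection of the two cones in $\mathcal{ML}(Y)$ is a finite union of rational cones. It contains $\lambda^s$, and therefore it contains a multicurve. Any component of this multicurve is a middle curve.

Otherwise, by Lemma \ref{dichotomy}, for each sign $s$ there is an $i$ such that $W_i^s$ holds. In particular some curve in $Y$ is a meridian of one handlebody. If a meridian of the other one does not cut $Y$, then the two meridians are disjoint and either is a middle curve. So assume that all meridians of the other handlebody cut $Y$.

Now suppose that $i$ is such that some $i$-meridian does not cut $Y$. Then $N_i^+$ and $N_i^-$ hold, so $N_{3-i}^+$ and $N_{3-i}^-$ fail. By Lemma \ref{dichotomy} some curve in $Y$ is a $(3-i)$-meridian, and it is a middle curve. Hence we may assume that all 1-meridians and all 2-meridians cut $Y$.

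\begin{clm}
For the rest of the proof, the hypothesis on $K_1$ and $K_2$ in Lemma \ref{bicorn} may be assumed.
\end{clm}
\begin{proof}
That hypothesis is used only for arcs, so it is not needed when $X$ is closed. Otherwise $\pi_1(X)$ is free. If a meridian $D$ normally generates $K_i$, then so does $f(D)$. By a theorem of Magnus \cite{LS}, two elements of a free group with the same normal closure are conjugate up to inversion. So $f(D)=D$, which is impossible as $D$ cuts $Y$.
\end{proof}

Up to exchanging $H_1$ and $H_2$, two cases remain.

\medskip
\emph{Case 3.1: $W_2^+$ and $W_2^-$ hold.} By Lemma \ref{arcs}(3) there is a 2-meridian $b\cup J$ with $b\subset\lambda^+$ and $J\subset\lambda^-$. Let $D$ be any 1-meridian and put $D^\pm=f^{\pm n}(D)$. By Fact \ref{dyn}(1), for large $n$ the curve $D^+$ crosses $J$ at least three times, and $b$ and $J$ are $C^1$-close to subarcs of $D^+$ and $D^-$. Here we use that the interior of $J$ meets $\lambda^+$. This can be arranged by first applying a power of $f^{-1}$ to $b\cup J$. Move $b$ onto a nearby parallel copy of $D^+$, and $J$ onto a nearby parallel copy of $D^-$. Let $a$ be $D^+$ with a short arc removed. Lemma \ref{bicorn} gives a middle curve.

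\medskip
\emph{Case 3.2: $W_1^+$ and $W_2^-$ hold.} By Lemma \ref{arcs} there are a 1-meridian $a\cup I$ and a 2-meridian $b\cup J$ with
\[a\subset\lambda^+,\qquad I\subset L_1^-,\qquad b\subset L_2^+,\qquad J\subset\lambda^-.\]
Here $L_1^-\supset\lambda^-$ is a Hausdorff limit of 1-meridians, and $L_2^+\supset\lambda^+$. Apply a large power of $f$ to $a\cup I$ and to $L_1^-$. This preserves these properties and makes $a$ so long that it crosses $J$ at least three times. As in Case 3.1, we first make $J$ long by applying a power of $f^{-1}$ to $b\cup J$ and $L_2^+$.

Both $a$ and $b$ lie in the lamination $L_2^+$, and $\lambda^+$ has no isolated leaf. So after moving $a$ to a nearby leaf we have $a\cap b=\emptyset$. Both $I$ and $J$ lie in $L_1^-$. Choose a geodesic 1-meridian $D^-$ very close to $L_1^-$, and move $I$ and $J$ onto two disjoint nearby parallel copies of $D^-$. Then Lemma \ref{bicorn}, with $D^+=a\cup I$, gives a middle curve.

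\medskip
This completes the proof of Theorem \ref{rel}. \qed

\section{Proof of Theorem \ref{main}}
\label{sec4}
\subsection{} Let $X$ be a core. Any meridian of $H_1$ meets any meridian of $H_2$. Since $X$ contains one of each, no meridian is disjoint from $X$. In particular no component of $\partial X$ is a meridian.

Suppose that a curve $c$ in $X$ misses meridians $D,E\subset X$ of the two handlebodies. As $D\cup E$ is connected, it lies in one component of $X-c$. This contradicts the minimality of $X$. So Theorem \ref{rel} gives part (1).

\subsection{} A twisting surface disjoint from $X$ gives an element of infinite order in $G_X$. Conversely, suppose that $G_X$ is infinite. By (1), it contains a pure element $f$ of infinite order which is the identity on $X$. Let $\sigma$ be the canonical reduction system of $f$ on $S$. Then $X$ lies in a piece $X_0$ of $S-\sigma$ on which $f$ is the identity.

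\begin{clm}
$G$ contains a nontrivial multitwist about curves disjoint from $X$.
\end{clm}
\begin{proof}
Let $Y$ be the disjoint union of the pseudo-Anosov pieces. If $Y=\emptyset$, take $f$ itself. Otherwise cut $H_i$ along a maximal system of disjoint non-parallel essential disks with boundaries in $X_0$. Let $N_i$ be the union of the resulting components which meet $Y$. We may assume that $f$ preserves the disks, so it acts on $N_i$. No component of $\sigma$ bounds a disk in $N_i$, and $\partial N_i-\sigma$ is incompressible. So $\sigma$ determines a complete and useful boundary pattern in the sense of Johannson.

For such a Haken manifold, the twists along essential annuli and tori generate a subgroup of finite index in the mapping class group \cite[Corollary 27.6]{Joha}. These surfaces can be isotoped into the characteristic submanifold. Hence a power of $f$ is supported in that submanifold and preserves the fibers of its $I$-bundle components. The Seifert components meet the boundary in annuli. So $Y$ lies in the horizontal boundary of the $I$-bundle components. The bundle involution commutes with this power of $f$, and so it preserves $Y$ up to isotopy. Thus $Y$ is the horizontal boundary of an $I$-bundle in $H_i$.

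The vertical annuli of these two bundles give two pairings of the components of $\partial Y$. Together they form cycles of even length. Give the components alternating signs along each cycle. The corresponding product of Dehn twists extends over both handlebodies. Since $S$ is connected and $X_0$ is not in $Y$, some component of $\partial Y$ is parallel to no other. So the product is nontrivial.
\end{proof}

Write this multitwist as $\prod T_{c_j}^{n_j}$, with the $c_j$ pairwise non-isotopic and all $n_j\neq 0$. McCullough \cite[Theorem 2]{McC} proved that a multitwist which extends over a compact orientable 3-manifold is induced by twists along disjoint disks and annuli whose boundary curves are isotopic to curves of the multitwist. In our case there are no disks. Let $\Gamma_i$ be the graph whose vertices are the $c_j$ and whose edges are these annuli in $H_i$. A twist along an annulus has the form $T_cT_{c'}^{-1}$. So the $n_j$ sum to zero on each component of $\Gamma_i$, and each component has at least two vertices.

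Form a bipartite graph whose vertices are the components of $\Gamma_1$ and of $\Gamma_2$, with one edge for each $c_j$, joining the two components which contain it. Every vertex has valence at least 2, so there is an embedded cycle. Number its edges $c_1,\dots,c_{2k}$. Consecutive curves are joined by embedded paths lying alternately in $\Gamma_1$ and $\Gamma_2$, and these paths lie in distinct components. Along each path, join the annuli by annuli in $S$ and push the result into the handlebody. The union of the $2k$ annuli obtained is a twisting surface disjoint from $X$. This proves (2).

If $G$ is finite, then the splitting is strongly irreducible by \cite{Nam}, there is no twisting surface, and all orbits are finite. Conversely, if there is no twisting surface and $X$ has a finite orbit, then $G_X$ is finite and has finite index in $G$. This completes the proof of Theorem \ref{main}. \qed

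\subsection{Proof of Corollary \ref{cor1}}
It suffices to find a core with a finite orbit.

(1) Two disjoint meridians miss infinitely many curves, so the splitting is strongly irreducible. Every essential curve disjoint from a core $X$, including each component of $\partial X$, is a middle curve. Hence there are finitely many cores, and $S-X$ consists of annuli and pairs of pants. By Theorem \ref{main}(1), the multitwists about $\partial X$ which lie in $G$ form a subgroup of finite index.

(2) Write $\iota$ for the geometric intersection number. Let $D$ and $E$ be meridians of $H_1$ and $H_2$, and let $g\in G$. The set $g(E)\cap X$ is not empty, so $g(D)\cap X$ has at most $\iota(g(D),g(E))=\iota(D,E)$ components. Thus $\iota(D,g^{-1}(\partial X))\leq 2\iota(D,E)$. Applying this to two meridians $D$ which fill $S$ leaves finitely many possibilities for $g^{-1}(\partial X)$. \qed

\section{Infinite mapping class groups without twists or open books}
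\label{sec5}
In this section we prove Theorem \ref{example}. Let $p,q,r\geq5$ be odd, and let $Q$ be a pair of pants. Choose section curves $x,y,z$ on the three boundary tori of $Q\times S^1$ so that $x+y+z=2h$ in homology, where $h$ is the fiber. Attach solid tori $V_1,V_2,V_3$ with meridians $px-h$, $qy-h$ and $rz-h$. The curves $x,y,z$ are longitudes, so they are isotopic to the central circles $e_1,e_2,e_3$ of the solid tori.

The resulting Seifert manifold $M$ is the double branched cover of the pretzel knot $K=P(p,q,r,-1,-1)$. The covering involution reflects the base in a circle through the three cone points and reverses the fibers. The order of $H_1(M;\mathbb Z)$ is the odd number
\[N=2pqr-pq-qr-rp.\]

Let $U_{jk}$ be a regular neighborhood of the union of $e_j$, $e_k$ and a lift of an arc in the base joining the two cone points. Its isotopy class does not depend on the lift. Each $U_{jk}$ is one side of a vertical Heegaard splitting of genus 2, see \cite{BCZ}. We take $H_1=U_{12}$. Sekino \cite{Sek} studied the Goeritz groups of genus 2 splittings of such Seifert manifolds when the invariants are sufficiently complicated. Our examples rely on the invariants being simple.

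The manifold $M$ is irreducible and has a noncyclic fundamental group, so the splitting is irreducible. In genus 2 this implies that it is strongly irreducible.

\begin{clm}
There is no twisting surface.
\end{clm}
\begin{proof}
In genus 2 a twisting surface meets $S$ in exactly two curves. Two disjoint non-isotopic curves in $S$ have a nonzero sum in homology mod 2. So some loop in $S$ would meet the twisting surface an odd number of times. This is impossible, as $N$ is odd.
\end{proof}

\begin{clm}
\label{book}
For all but finitely many $(p,q,r)$, the splitting is not induced by an open book.
\end{clm}
\begin{proof}
The page would be a pair of pants or a one-holed torus. In the first case the monodromy is a product of powers of the three boundary twists. By uniqueness of the Seifert fibration the exponents are $\pm p,\pm q,\pm r$. Then $N\leq pq+qr+rp$, which is false.

A genus 2 splitting determines a link, namely the branch set of the extension of its hyperelliptic involution \cite{BH}. For our splitting this link is $K$, because the covering involution preserves $U_{12}$ and reverses $e_1$ and $e_2$. For the splitting of an open book whose page is a one-holed torus, it is a closed 3-braid. Now $K$ has genus at most 2, since its standard Seifert surface consists of two disks and five bands. By Bennequin \cite{Ben}, a closed 3-braid bounds a Seifert surface of minimal genus made of three disks and half-twisted bands, each band being one of six standard types. So only finitely many knots of genus at most 2 are closed 3-braids. The determinant of $K$ is $N$, which tends to infinity.
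\end{proof}

Put $A=2p-1$, $B=2q-1$, $C=2r-1$ and $t=ABC-A-B-C$. Note that $t>2$.

\begin{clm}
Some $f\in G$ acts on the first homology of the handlebody $H_1$ with determinant 1 and trace $t$.
\end{clm}
\begin{proof}
We compose three of the isotopies between vertical splittings which appear in \cite{BCZ}. Start with $U_{12}$, and move $e_2$ to the longitude $y$. After a slide, the handlebody is a neighborhood of $V_1\cup\ell$. Here $\ell$ is a lift of the essential arc in $Q$ with both ends on the first boundary circle. The same description applies to $U_{13}$, with another lift of the same arc. Two lifts are properly isotopic in the vertical annulus over the arc. So $U_{12}$ is isotopic to $U_{13}$.

The part of this isotopy between $y$ and $z$ takes place in $V_1\cup(Q\times S^1)$. The first homology of this manifold is free on $x$ and $y$, and in it $z=2h-x-y=Ax-y$. Hence in the homology of the moving handlebody we have $[e_3]=A[e_1]-[e_2]$.

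In the same way, keep $e_3$ and replace $e_1$ by $e_2$. Then keep $e_2$ and replace $e_3$ by $e_1$. We are back at $U_{12}$, so the ambient isotopy ends at an element $f\in G$. Let $v_0=[e_2]$ and $v_1=[e_1]$ be the initial basis. The three new circles represent, in order,
\[v_2=Av_1-v_0,\qquad v_3=Cv_2-v_1,\qquad v_4=Bv_3-v_2.\]
Therefore
\begin{align*}
f^{-1}(v_0)&=v_3=-Cv_0+(AC-1)v_1,\\
f^{-1}(v_1)&=v_4=(1-BC)v_0+(ABC-A-B)v_1.
\end{align*}
This matrix has determinant 1 and trace $t$.
\end{proof}

In particular $G$ is infinite, and the distance is exactly 2 by Theorem \ref{rel}. The next claim completes the proof of Theorem \ref{example}.

\begin{clm}
If the splitting is not induced by an open book, then $f$ is pseudo-Anosov.
\end{clm}
\begin{proof}
The homology classes of $S$ which die in $H_1$ are dual to the homology of $H_1$. So the characteristic polynomial of $f$ on the homology of $S$ is $(T^2-tT+1)^2$. On the homology of either handlebody it is the irreducible factor $T^2-tT+1$. No eigenvalue is a root of unity.

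Suppose that a power of $f$ fixes a curve $c$. Then $c$ separates $S$ into two one-holed tori. It is not a meridian, since otherwise a power of $f$ would preserve a solid torus summand of a handlebody and have the eigenvalue 1.

The outer automorphism induced by $f$ on the rank two free group $\pi_1(H_i)$ is represented by a pseudo-Anosov map of a one-holed torus. So its only periodic conjugacy classes are the powers of the commutator of a basis. Let $u,v$ be the images in $\pi_1(H_i)$ of a basis for either component of $S-c$, so that $c=[u,v]$. A nontrivial commutator in a free group is not a proper power. Hence $[u,v]$ is conjugate to the commutator of a basis or to its inverse. By Nielsen's criterion $u,v$ is then a basis; see \cite{LS} for these facts.

Thus each component of $S-c$ includes into each handlebody by a homotopy equivalence. So both handlebodies are products between these two components, and $c$ is the binding of an open book inducing the splitting. This is a contradiction.
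\end{proof}

\begin{rmk}
\label{sharp}
The element $f$ commutes with the hyperelliptic involution, and so it descends to an element of infinite order in the Goeritz group of a 3-bridge sphere of $K$, see \cite{BH,HIKK}. Disjoint compressing disks on the two sides of this sphere would lift to a weak reduction of $S$. So this bridge sphere has distance 2, and the bound in Corollary \ref{bridge} cannot be lowered.
\end{rmk}

\end{document}
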